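\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\So}{\mathbb{S}^1}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Quantitative rigidity of holomorphic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holomorphic spheres minimize the Dirichlet energy in their homology class. For degree-one self-maps of the sphere, the energy defect is known to control the squared distance to the minimizers. We characterize the projective manifolds and homology classes for which such an estimate holds: the class must not split into classes of holomorphic spheres, and the scheme of its holomorphic representatives must be smooth. For lines in $\CP^n$ we show that the optimal constant is at least $1/33$ for every $n$, that it is strictly smaller than the spectral gap value $2/3$, and that it is attained. The last two statements are new already for the M\"obius group.
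\end{abstract}

\maketitle

\section{Introduction}
The instantons of two-dimensional sigma models are classical examples of energy minimizers that can be found by solving a first-order equation. As observed by Belavin and Polyakov \cite{BP}, the Dirichlet energy of a map $u:\St\to\St$ satisfies
\begin{equation}\label{eq:defect}
D(u):=\int_{\St}|\nabla u|^2-8\pi\deg u\ \ge\ 0,
\end{equation}
with equality exactly for rational functions. By an identity of Lichnerowicz \cite{Li}, the same mechanism works for every compact K\"ahler target, and in particular for the $\CP^n$ models of \cite{DLD,GP}. When the energy is perturbed by further interactions, minimizers have a small but positive defect. One then needs to know how far such a map can be from a holomorphic one. For a family $\mathcal M$ of maps, the natural conformally invariant distance is
\[
\dist(u,\mathcal M)=\inf_{f\in\mathcal M}\|\nabla(u-f)\|_{L^2(\St)} .
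\]

\subsubsection*{Rigidity of M\"obius maps}
In their study of magnetic skyrmions, Bernand-Mantel, Muratov and Simon \cite{BMS} proved that
\begin{equation}\label{eq:linear}
\eta\,\dist(u,\mathcal M)^2\le D(u)
\end{equation}
for all $u:\St\to\St$ of degree one, where $\mathcal M$ is the M\"obius group and $\eta>0$ is universal. Shorter proofs were found by Hirsch and Zemas \cite{HZ} and by Topping \cite{To}, and higher-dimensional spheres were treated by Guerra, Lamy and Zemas \cite{GLZ}. In degree $d\ge2$ the estimate holds only locally \cite{DSW}. Rupflin \cite{Ru} showed that even its qualitative version fails there, and she obtained a sharp substitute in terms of collections of rational maps. Degree-one maps from surfaces of positive genus are considered in \cite{RW}.

\subsubsection*{K\"ahler targets}
All of these results concern round spheres. Maps with small defect into K\"ahler manifolds have been studied through the harmonic map flow \cite{SW,HLS}, but to our knowledge it has not been determined for which targets and homology classes \eqref{eq:linear} holds. Besides bubbling there is a second possible obstruction, since infinitesimal deformations of a holomorphic sphere need not be integrable. Following Simon \cite{Si}, such degeneracies are measured by {\L}ojasiewicz inequalities. See \cite{ENS} for the stability of Yamabe minimizers, and \cite{Fe} for the link between the optimal exponent in the gradient inequality and the Morse--Bott property.

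\subsubsection*{Optimal constants}
Estimate \eqref{eq:linear} is the geometric counterpart of the stability inequality of Bianchi and Egnell \cite{BE} for the Sobolev inequality. For the latter, explicit constants with the right dependence on the dimension were obtained in \cite{DEFFL}. K\"onig proved that the optimal constant lies strictly below the value given by linearization \cite{Ko1} and that it is attained \cite{Ko2}. For the M\"obius group, linearization gives the value $2/3$ \cite{BMS}, but the corresponding questions appear to have remained open. The constraint on the degree creates a difficulty that has no scalar analogue: an optimizing sequence may split into bubbles none of which has degree one.

\medskip
This paper settles both the question of validity, for projective targets, and the question of attainment, for lines in $\CP^n$. Section~\ref{sec:defect} provides the two basic tools, a local estimate near rational curves in $\CP^n$ and a bubble decomposition for arbitrary sequences of bounded energy.

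\medskip
In Section~\ref{sec:criterion} we consider a projective manifold $X$ and a class $\beta\in H_2(X;\Z)$. Theorem~\ref{thm:criterion} shows that \eqref{eq:linear} holds in this class if and only if $\beta$ is not a sum of two or more classes of nonconstant holomorphic spheres and the scheme of holomorphic spheres of class $\beta$ is smooth. This covers lines in all Grassmannians, quadrics and flag manifolds. If only the smoothness fails, the admissible powers of the distance are exactly those of a {\L}ojasiewicz inequality for the equations of the scheme.

\medskip
In Section~\ref{sec:lines} we prove \eqref{eq:linear} for degree-one maps into $\CP^n$ with the constant $1/33$, whatever the dimension (Theorem~\ref{thm:explicit}). The proofs in \cite{HZ,To} start by making the mean value of the map vanish, which has no direct analogue for $n\ge2$. Instead we use the M\"obius group to produce a crossing of the two largest eigenvalues of the mean value.

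\medskip
Section~\ref{sec:optimal} is devoted to the optimal constant. Theorem~\ref{thm:optimal} states that it is strictly smaller than $2/3$, that it is attained, and that optimizing sequences are compact modulo the M\"obius group. The splitting described above is excluded by gluing two bubbles of opposite orientation. This gains energy of order $\eps^2$, while the correlation with the nearest line increases at most by order $\eps^3$. We do not determine the numerical value of the constant.

\section{Energy defect and compactness}\label{sec:defect}
Let $\Herm$ be the space of Hermitian matrices of size $n+1$ with inner product $\langle A,B\rangle=2\tr(AB)$. We regard $\CP^n\subset\Herm$ as the set of orthogonal projections of rank one. With the Pauli matrices $\sigma=(\sigma_1,\sigma_2,\sigma_3)$, the map $x\mapsto\frac12(1+\sigma\cdot x)$ identifies the unit sphere $\St$ isometrically with $\CP^1$. A matrix $w\in\Herm$ is tangent to $\CP^n$ at $P$ if $w=Pw+wP$, and normal if it commutes with $P$. M\"obius transformations are always orientation-preserving, and integrals are over $\St$ unless indicated otherwise.

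Let $X\subset\CP^n$ be a connected closed complex submanifold, and let $\Pi_X$ be the nearest-point projection on a tubular neighbourhood of $X$ in $\Herm$. We write $E(u)=\int|\nabla u|^2$. Smooth maps are dense in $H^1(\St;X)$, and each $u\in H^1(\St;X)$ has a class $[u]\in H_2(X;\Z)$ that is stable under strong convergence \cite{SU,BN}. More precisely, by the Poincar\'e inequality there is $\eps_0=\eps_0(X)>0$ such that, for $0<r\le\pi$,
\begin{equation}\label{eq:class}
\sup_{x\in\St}\int_{B_r(x)}|\nabla u|^2<\eps_0
\quad\Longrightarrow\quad
[u]=\Big[x\mapsto\Pi_X\fint_{B_r(x)}u\Big].
\end{equation}
In particular, $E(u)<\eps_0$ implies $[u]=0$. The image of $[u]$ in $H_2(\CP^n;\Z)=\Z$ is the degree of $u$. In a stereographic coordinate $z=y_1+iy_2$ the defect \eqref{eq:defect} is
\begin{equation}\label{eq:bogomolny}
D(u)=E(u)-8\pi\deg u=16\int_{\C}\|u\,\partial_zu\|_{\rm HS}^2\,dy .
\end{equation}
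Maps with $D(u)=0$ are energy minimizing in their class, hence smooth, and they are precisely the holomorphic ones.

Let $\Rat_d$ denote the set of holomorphic maps $\St\to\CP^n$ of degree $d\ge1$. Such a map is given, up to a common factor, by $n+1$ binary forms of degree $d$ without common zero. Thus $\Rat_d$ is an open subset of a projective space, whose distance function we denote by $\varrho$. The inclusion $\Rat_d\to H^1(\St;\Herm)$ is smooth. By the Euler sequence, its differential identifies $T_f\Rat_d$ with the holomorphic sections of $f^*T\CP^n$.

\begin{lemma}\label{lem:basic}
Let $f\in\Rat_d$.
\begin{enumerate}
\item[(i)] If $c\in\Herm$ and $f+c$ is a holomorphic map into $\CP^n$ on some open set, then $c=0$.
\item[(ii)] A constant $w\in\Herm$ that is tangent to $\CP^n$ along $f$ is zero.
\item[(iii)] If $g_k\in\Rat_d$ and $\|\nabla(g_k-f)\|_{L^2}\to0$, then $g_k\to f$ in $\Rat_d$. For $g,h$ near $f$, the quantities $\varrho(g,h)$, $\|g-h\|_{H^1}$ and $\|\nabla(g-h)\|_{L^2}$ are comparable.
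\end{enumerate}
\end{lemma}

\begin{proof}
At a point where $\partial_zf\ne0$ write $f=pp^*$ with $|p|=1$. Holomorphicity gives $\partial_zf=qp^*$ with $0\ne q\perp p$. Thus $(\partial_zf)^*\partial_zf=|q|^2f$, so the derivative determines the value. This proves (i). In (ii) we have $w=yp^*+py^*$ with $y\perp p$. Differentiating $w=fw+wf$ gives $qy^*+(y^*q)\,pp^*=0$, whence $y=0$.

In (iii), a subsequence of $g_k$ converges in $H^1$ to a holomorphic map $f+c$, and $c=0$ by (i). Along a further subsequence the normalized coefficients converge. The limiting forms represent $f$ away from their common zeros, and since $\deg f=d$ there are none. This proves the first claim. The second holds because, by (ii), the map $g\mapsto\nabla g$ is an immersion of $\Rat_d$ into $L^2$.
\end{proof}

\subsection{Linearization}
Let $f\in\Rat_d$, let $u\in H^1(\St;\CP^n)$ have degree $d$, and set $W=u-f$. From $u^2=u$ we get $W=fW+Wf+W^2$. It follows that $W^2$ commutes with $f$ and that the normal part of $W$ is $(1-2f)W^2$. Since $f$ is harmonic, $\Delta f$ is normal. Expanding $E(u)-E(f)$ therefore gives the exact identity
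\begin{equation}\label{eq:Q}
D(u)=Q_f(W),\qquad Q_f(W):=\int|\nabla W|^2-4\tr\big((1-2f)\,\Delta f\;W^2\big).
\end{equation}
For a smooth tangent field $w$ along $f$ we have $Q_f(w)=\lim_{t\to0}t^{-2}D(\Pi_{\CP^n}(f+tw))$. By \eqref{eq:bogomolny} this is a positive multiple of $\int|\bar\partial w|^2$, where $\bar\partial$ is the Cauchy--Riemann operator of $f^*T\CP^n$. Hence $Q_f\ge0$ on tangent fields of class $H^1$, with kernel $T_f\Rat_d$.

Suppose now that $f_k\to f$ in $\Rat_d$ and $0<t_k=\|u_k-f_k\|_{H^1}\to0$. Along a subsequence, $W_k=(u_k-f_k)/t_k$ converges weakly in $H^1$ and strongly in $L^2$ to some $w$. The normal part of $W_k$ is $t_k(1-2f_k)W_k^2$, so $w$ is tangent along $f$. From \eqref{eq:Q} we obtain
\begin{equation}\label{eq:linearization}
t_k^{-2}D(u_k)=Q_f(w)+\|\nabla(W_k-w)\|_{L^2}^2+o(1).
\end{equation}
This gives the following local estimate, which for $n=1$ is contained in \cite{DSW}.

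\begin{prop}\label{prop:local}
For every $f\in\Rat_d$ there is $C>0$ such that every $u\in H^1(\St;\CP^n)$ sufficiently close to $f$ satisfies $\|u-g\|_{H^1}^2\le C\,D(u)$ for some $g\in\Rat_d$.
\end{prop}

\begin{proof}
Otherwise there are maps $u_k\to f$ for which the claim fails with $C=k$. Let $f_k$ minimize the $H^1$ distance to $u_k$ in a compact neighbourhood of $f$ in $\Rat_d$. Then $f_k\to f$, and $W_k$ is $H^1$-orthogonal to $T_{f_k}\Rat_d$ for large $k$. The left-hand side of \eqref{eq:linearization} tends to zero. Hence $W_k\to w$ strongly and $Q_f(w)=0$. So $w$ is a unit vector in $T_f\Rat_d$ that is orthogonal to $T_f\Rat_d$, which is absurd.
\end{proof}

\subsection{Bubble decomposition}
Decompositions of homotopy classes go back to Sacks and Uhlenbeck \cite{SaU}; see \cite{DK} for minimizing sequences. The sequences we consider solve no equation, so we include a proof of the version we need.

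\begin{prop}\label{prop:bubbles}
Let $u_k\in H^1(\St;X)$ satisfy $[u_k]=\beta$ and $E(u_k)\to E_\infty<\infty$. After passing to a subsequence, there are finitely many maps $v_j\in H^1(\St;X)$ with $[v_j]\neq0$, and M\"obius transformations $\phi_k^j$, such that $u_k\circ\phi_k^j\rightharpoonup v_j$ in $H^1$ and
\[
\sum_j[v_j]=\beta,\qquad \sum_jE(v_j)\le E_\infty .
\]
\end{prop}

\begin{proof}
We use induction on an integer $N\ge0$ with $E_\infty<2^N\eps_0$. If $E_\infty<\eps_0$, then $\beta=0$ and the empty family will do. Otherwise, by Hersch's lemma \cite{He}, we may precompose with M\"obius transformations so that the measures $|\nabla u_k|^2$ have barycentre $0\in\R^3$. Along a subsequence they converge to a measure $\nu$, and $u_k\rightharpoonup v_0$. Since $\nu$ has barycentre $0$, each of its atoms has mass at most $E_\infty/2$.

Let $x_1,\dots,x_I$ be the atoms whose masses satisfy $\nu_i\ge\eps_0/2$. In a stereographic coordinate $z$ centred at $x_i$, choose $\rho_k\to0$ so slowly that the energies of $u_k$ on $\{|z|<\rho_k^3\}$ and on $\{|z|<\rho_k\}$ both tend to $\nu_i$. There are radii $r_k\in(\rho_k^2,2\rho_k^2)$ with
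\[
\int_0^{2\pi}|\partial_\theta u_k(r_ke^{i\theta})|^2\,d\theta\to0 .
\]
Projecting harmonic extensions to $X$, we extend this trace to either side of the circle with energy $o(1)$. Let $w_k^i$ equal $u_k$ on $\{|z|<r_k\}$ and the outer extension elsewhere. Let $w_k^0$ be obtained from $u_k$ by inserting all the inner extensions. The two extensions of a trace together form a sphere of small energy, whose class is zero. Hence
\[
\beta=[w_k^0]+\sum_{i=1}^I[w_k^i],\qquad E(w_k^i)\to\nu_i,\qquad E(v_0)+\sum_{i=1}^I\nu_i\le E_\infty .
\]

We have $w_k^0\rightharpoonup v_0$, and the limit of the measures $|\nabla w_k^0|^2$ has no atom of mass $\eps_0/2$ or more. So \eqref{eq:class} applies with a fixed radius, and $[w_k^0]=[v_0]$ for large $k$. We keep $v_0$ if $[v_0]\ne0$. The periods of closed two-forms are bounded by the energy, so the classes $[w_k^i]$ are constant along a subsequence. As $\nu_i<2^{N-1}\eps_0$, the induction hypothesis applies to each sequence $(w_k^i)_k$.

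It remains to check that a nonconstant weak limit $v$ of $w_k^i\circ\phi_k$ is also a weak limit of $u_k\circ\phi_k$. The modulus of the annulus $\phi_k^{-1}\{\rho_k^3<|z|<r_k\}$ diverges. Along a subsequence, one of its two complementary discs therefore shrinks to a point. If it were the inner one, $v$ would be constant. So it is the outer one, and outside this disc the two sequences agree.
\end{proof}

\section{The rigidity criterion}\label{sec:criterion}
Fix a nonzero class $\beta\in H_2(X;\Z)$ of degree $d$ whose set $\Hol_\beta\subset\Rat_d$ of holomorphic representatives is not empty. We call $\beta$ \emph{indecomposable} if it is not a sum of two or more classes of nonconstant holomorphic spheres. Classes of degree one are always indecomposable.

Let $F_1,\dots,F_r$ be homogeneous generators of the ideal of $X$. If $g\in\Rat_d$ is given by a tuple $p$ of binary forms, let $\Phi(g)$ be the vector of coefficients of $F_1(p),\dots,F_r(p)$. In an affine chart of $\Rat_d$ this is a polynomial map. Near a point of $\Hol_\beta$ its zero set is $\Hol_\beta$, and its components define the usual scheme structure on this set \cite[Section~2.1]{De}. The scheme is \emph{smooth} if these components locally generate the ideal of a complex submanifold.

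\begin{thm}\label{thm:criterion}
For every $\ell\ge1$ the following are equivalent.
\begin{enumerate}
\item[(a)] There are $C,\delta_0>0$ such that
\[
\dist(u,\Hol_\beta)^{2\ell}\le C\,D(u)
\]
for all $u\in H^1(\St;X)$ with $[u]=\beta$ and $D(u)\le\delta_0$.
\item[(b)] The class $\beta$ is indecomposable, and every $f\in\Hol_\beta$ has a neighbourhood in $\Rat_d$ on which
\begin{equation}\label{eq:loj}
\varrho(g,\Hol_\beta)^\ell\le C_f\,|\Phi(g)| .
\end{equation}
\end{enumerate}
In particular, the estimate $\eta\,\dist(u,\Hol_\beta)^2\le D(u)$ holds for some $\eta>0$ and all $u$ of class $\beta$ if and only if $\beta$ is indecomposable and the scheme $\Hol_\beta$ is smooth.
\end{thm}

\subsection{Decomposable classes}
The following construction adapts Rupflin's counterexample for $X=\St$ \cite{Ru}.

\begin{lemma}\label{lem:necks}
If $\beta$ is decomposable, there are maps $u_T$ of class $\beta$ such that $D(u_T)\to0$ and $\liminf\dist(u_T,\Hol_\beta)>0$ as $T\to\infty$.
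\end{lemma}

\begin{proof}
Let $\beta=[f_1]+\dots+[f_J]$ with $J\ge2$ and $f_j$ nonconstant and holomorphic. View the $f_j$ as maps on the cylinder $\R\times\So$, where they converge exponentially to points $f_j(\pm\infty)$. After reparametrizing $f_2$ we may assume $f_1(+\infty)\ne f_2(-\infty)$.

Put $s_j=4jT$ and $u_T(s,\theta)=f_j(s-s_j,\theta)$ for $|s-s_j|\le T$. On the adjacent collars of length one, interpolate to the constants $f_j(\pm\infty)$. Between consecutive collars, let $u_T$ run at constant speed through a fixed path in $X$ from $f_j(+\infty)$ to $f_{j+1}(-\infty)$. On the two ends let $u_T$ be constant. Then $[u_T]=\beta$ and $D(u_T)=O(1/T)$.

Suppose that $\|\nabla(u_T-g_T)\|_{L^2}\to0$ along a sequence, with $g_T\in\Hol_\beta$. By Lemma~\ref{lem:basic}(i), the translates $g_T(s_j+\cdot)$ converge to $f_j$ in $H^1_{\rm loc}$. The energy of $g_T$ on $[s_1+L,s_2-L]\times\So$ is at most $Ce^{-2L}+o(1)$. Now a holomorphic map on $[a,b]\times\So$ with sufficiently small energy $e$ has oscillation at most $C\sqrt e$ on $[a+1,b-1]\times\So$, independently of the length \cite[Lemma~4.7.3]{MS}. Letting $T\to\infty$ and then $L\to\infty$, we find $f_1(+\infty)=f_2(-\infty)$, a contradiction.
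\end{proof}

\subsection{Reduction to finite dimensions}
\begin{lemma}\label{lem:Phi}
Let $f\in\Hol_\beta$. For all $g\in\Rat_d$ near $f$ and all $u\in H^1(\St;X)$,
\[
|\Phi(g)|\le C\|u-g\|_{L^2}
\qquad\text{and}\qquad
\|\Pi_X\circ g-g\|_{C^1}\le C|\Phi(g)| .
\]
\end{lemma}

\begin{proof}
The function $|F_j(p)|/|p|^{\deg F_j}$ is Lipschitz on $\CP^n$ and vanishes on $X$. Its value at $g(x)$ is thus at most $C|u(x)-g(x)|$. Integrating, and using the equivalence of norms on forms of a fixed degree, we obtain the first bound.

Near any point of $X$, some of the dehomogenized $F_j$ have independent differentials and define $X$. By Hadamard's lemma, $P\mapsto\Pi_X(P)-P$ is locally a combination of their real and imaginary parts with smooth coefficients. Composed with $g$, these functions are bounded in $C^1$ by $C|\Phi(g)|$. A finite covering of $\St$ gives the second bound.
\end{proof}

\begin{lemma}\label{lem:smooth}
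Inequality \eqref{eq:loj} holds near $f\in\Hol_\beta$ with $\ell=1$ if and only if the scheme $\Hol_\beta$ is smooth at $f$.
\end{lemma}

\begin{proof}
If the scheme is smooth, some components of $\Phi$ form a submersion with zero set $\Hol_\beta$, and the inequality follows.

Conversely, choose a maximal family of components of $\Phi$ with independent differentials at $f$. Its zero set is a complex manifold $Y\supset\Hol_\beta$ near $f$, with $T_fY=\ker d\Phi(f)$. In coordinates on $Y$ centred at $f$ we have $\Phi(t\xi)=O(t^2)$ for every $\xi$. By \eqref{eq:loj}, the set $\Hol_\beta$ contains points of the form $t\xi+O(t^2)$. If a component of $\Phi|_Y$ did not vanish identically, its leading homogeneous part would therefore vanish at every $\xi$, which is impossible. Hence $\Phi|_Y=0$, and the components of $\Phi$ generate the ideal of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
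Assume (b), and suppose that there are maps $u_k$ of class $\beta$ with $D(u_k)\to0$ and $\dist(u_k,\Hol_\beta)^{2\ell}>kD(u_k)$. The maps $v_j$ of Proposition~\ref{prop:bubbles} satisfy $\sum_jD(v_j)\le0$, so they are holomorphic. Since $\beta$ is indecomposable there is exactly one of them, say $f$, and $E(u_k)\to E(f)$. After M\"obius transformations we may thus assume that $u_k\to f$ strongly in $H^1$.

Proposition~\ref{prop:local} provides $g_k\in\Rat_d$ with $\|u_k-g_k\|_{H^1}^2\le CD(u_k)$. By Lemmas~\ref{lem:basic} and~\ref{lem:Phi} we have $g_k\to f$ and $|\Phi(g_k)|^2\le CD(u_k)$. Now \eqref{eq:loj} gives
\[
\dist(u_k,\Hol_\beta)\le CD(u_k)^{1/2}+CD(u_k)^{1/(2\ell)},
\]
a contradiction.

Assume (a). Then $\beta$ is indecomposable by Lemma~\ref{lem:necks}. For $g\in\Rat_d$ near $f\in\Hol_\beta$, the map $u=\Pi_X\circ g$ has class $\beta$. By \eqref{eq:Q} and Lemma~\ref{lem:Phi},
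\[
D(u)=Q_g(u-g)\le C|\Phi(g)|^2 .
\]
Hence there is $h\in\Hol_\beta$ with $\|\nabla(g-h)\|_{L^2}\le C|\Phi(g)|^{1/\ell}$, and Lemma~\ref{lem:basic}(iii) yields \eqref{eq:loj}.

The last assertion follows from Lemma~\ref{lem:smooth}. For $\ell=1$ the restriction $D(u)\le\delta_0$ can be dropped, because $\dist(u,\Hol_\beta)^2\le2D(u)+32\pi d$.
\end{proof}

\begin{rem}
The scheme is smooth at $f$ if $H^1(\CP^1,f^*TX)=0$ \cite[Theorem~2.6]{De}. This is automatic when $TX$ is generated by global sections. For homogeneous $X$, the linear estimate therefore holds exactly in the indecomposable classes. Moreover, the defect for any other K\"ahler metric on $X$ is again a multiple of $\int|\bar\partial u|^2$, measured in that metric, and so it is comparable to $D$. The criterion is thus independent of the K\"ahler metric.
\end{rem}

\begin{rem}
No single exponent works for all smooth threefolds, even in degree one. Let $m\ge1$, let $F=x_0^3x_2+x_2^4+x_1^3x_3+x_3^4$, and let $G$ be a general quartic. Consider
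\[
X=\{t_0^mF+t_1^mG=0\}\subset\CP^3\times\CP^1
\]
in the Segre embedding. It is smooth, because the two quartic surfaces are smooth and meet transversally. In the fibre over $t=t_1/t_0$, restrict the equation to the line $x_2=a_0x_0+a_1x_1$, $x_3=a_2x_0+a_3x_1$. Four of the five coefficients have the form $a_i+O(|a|^4+|t|^m)$. The remaining one is $\gamma t^m+O(|a|^4+|a||t|^m)$, where $\gamma\ne0$ is the coefficient of $x_0^2x_1^2$ in $G$. So the line $a=0$, $t=0$ is isolated in $X$. Moving it to the fibre over $t$ gives $\varrho(g,\Hol_\beta)\sim|t|$ and $|\Phi(g)|\sim|t|^m$. Hence (a) fails for every $\ell<m$.
\end{rem}

\section{Dimension-free bounds for lines}\label{sec:lines}
From now on $X=\CP^n$. The elements of $\Rat_1$, which we call lines, are the maps
\begin{equation}\label{eq:line}
f=\tfrac12V\big(1+\sigma\cdot\phi^{-1}\big)V^*,
\end{equation}
where $V:\C^2\to\C^{n+1}$ is a linear isometry and $\phi:\St\to\St$ is a M\"obius transformation. We define
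\[
\eta_n=\inf\Big\{\frac{D(u)}{\dist(u,\Rat_1)^2}\ :\ u\in H^1(\St;\CP^n),\ \deg u=1,\ u\notin\Rat_1\Big\}.
\]

\begin{thm}\label{thm:explicit}
We have $\eta_1\ge\frac19$, and $\eta_n\ge\frac1{33}$ for all $n$.
\end{thm}

\subsection{Correlation with lines}
For $u\in H^1(\St;\CP^n)$ of any degree, set
\[
\mu(u)=\sup_{f\in\Rat_1}\frac1{8\pi}\int\langle\nabla u,\nabla f\rangle .
\]
This quantity is weakly lower semicontinuous, and it is invariant under M\"obius transformations of the domain and unitary transformations of the target. If $\deg u=1$, then
\begin{equation}\label{eq:distmu}
\dist(u,\Rat_1)^2=D(u)+16\pi\big(1-\mu(u)\big).
\end{equation}
With a pair $(V,\phi)$ we associate a vector field $v:\St\to\R^3$ and a $3\times3$ matrix $A$,
\begin{equation}\label{eq:vA}
v_i=\tr\big(V^*(u\circ\phi)V\sigma_i\big),\qquad A=3\fint v\otimes x .
\end{equation}
The matrix $V^*(u\circ\phi)V$ is nonnegative and has rank at most one. Therefore $|v|=\tr(V^*(u\circ\phi)V)\le1$. For the line \eqref{eq:line}, conformal invariance and integration by parts give
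\begin{equation}\label{eq:corr}
\frac1{8\pi}\int\langle\nabla u,\nabla f\rangle=\fint v\cdot x=\frac13\tr A .
\end{equation}
Thus $\mu(u)\le1$. Multiplying $V$ on the right by an element of $SU(2)$ replaces $A$ by $RA$, and every $R\in SO(3)$ occurs in this way.

We shall also use the conformally natural extension of $u$ to the unit ball,
\[
U(b)=\fint u(x)\Big(\frac{1-|b|^2}{|x-b|^2}\Big)^2dx,\qquad |b|<1 .
\]
If $\phi$ is extended to the ball as a hyperbolic isometry, then $U\circ\phi$ is the extension of $u\circ\phi$. In particular $U(\phi(0))=\fint u\circ\phi$. The kernel equals $1+4\,b\cdot x+O(|b|^2)$, so that
\begin{equation}\label{eq:dU}
\text{the traceless part of}\quad V^*\,d(U\circ\phi)_0(b)\,V\quad\text{is}\quad\tfrac23\,\sigma\cdot Ab .
\end{equation}

\begin{lemma}\label{lem:mu}
If $u$ is not constant, then $\mu(u)>0$ and the supremum is attained. Moreover, $\mu(u)=1$ only if $u\in\Rat_1$.
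\end{lemma}

\begin{proof}
The average of $\tr(RA)$ over $SO(3)$ is zero. So $\mu(u)\le0$ forces $A=0$ for all pairs $(V,\phi)$. Since $\tr U=1$, it follows from \eqref{eq:dU} that $U$ is constant, and so is $u$. If $\phi$ leaves every compact subset of the M\"obius group, the gradients of the lines \eqref{eq:line} tend weakly to zero. A positive supremum is therefore attained. If it equals $1$, then $v=x$ by \eqref{eq:corr}, which means that $u=f$.
\end{proof}

\subsection{Eigenvalue crossings}
The next lemma replaces the balancing used in \cite{HZ,To}. It rests on two classical facts: double eigenvalues of Hermitian matrices have codimension three \cite{vNW}, and they are the sources of the Chern class of an eigenline \cite{BS}.

\begin{lemma}\label{lem:crossing}
Let $u:\St\to\CP^n$ be smooth with $\deg u>0$. There is a pair $(V,\phi)$ such that the range of $V$ lies in the eigenspace of the largest eigenvalue of $\fint u\circ\phi$, and such that $\det A\ge0$.
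\end{lemma}

\begin{proof}
The extension $U$ is continuous on the closed ball with boundary values $u$. Near the boundary, its largest eigenvalue is therefore simple and uniformly separated from the others. The matrices whose largest eigenvalue has multiplicity $k$ form a submanifold of $\Herm$ of codimension $k^2-1$. By Sard's theorem there are arbitrarily small $B\in\Herm$ for which $U+B$ is transversal to all these submanifolds. The largest eigenvalue of $U+B$ is then simple, except at finitely many points where it is double.

Away from these points, the corresponding eigenprojection is a continuous map into $\CP^n$. On the boundary it is homotopic to $u$. Hence it has positive degree on a small sphere around one of the exceptional points, say $b_0$. Choose $\phi$ with $\phi(0)=b_0$, and let $V$ map onto the top eigenspace of $U(b_0)+B$. By \eqref{eq:dU}, transversality means that $A$ is invertible. First-order perturbation theory shows that the eigenprojection at $\phi(b)$ is
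\[
\tfrac12V\Big(1+\sigma\cdot\frac{Ab}{|Ab|}\Big)V^*+o(1)\qquad\text{as }b\to0 .
\]
Its degree is the sign of $\det A$, and so $\det A>0$.

Finally let $B\to0$. The points $b_0$ stay in a compact subset of the open ball. Hence the pairs $(V,\phi)$ converge along a subsequence, and the limit has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By density we may assume that $u$ is smooth. Take $(V,\phi)$ from Lemma~\ref{lem:crossing}. After replacing $u$ by $u\circ\phi$ we have $\phi=\mathrm{id}$. Let $\lambda$ be the largest eigenvalue of $M=\fint u$. Since $V^*MV$ is $\lambda$ times the identity,
\[
\fint v=0,\qquad\fint|v|=2\lambda,\qquad 1-\fint|v|^2\le2\fint(1-|v|)=2-4\lambda .
\]
As $M\ge0$ has trace one, we also have $\fint|u-M|^2=2-2\tr M^2\ge2-2\lambda$.

As in \cite{HZ}, we now use that the first two nonzero eigenvalues of $-\Delta$ on $\St$ are $2$ and $6$. The field $v$ consists of three orthonormal components of $u$, and $Ax$ is its projection to the first spherical harmonics. With $s=\fint|Ax|^2$ we obtain
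\[
\frac{D(u)}{4\pi}\ \ge\ 2\fint|u-M|^2-2+4\fint|v-Ax|^2\ \ge\ \Big(1-\fint|v|^2\Big)+4\Big(\fint|v|^2-s\Big).
\]
Both brackets are nonnegative, so $1-s\le D(u)/4\pi$. For $n=1$ we have $|v|=1$, and then $1-s\le D(u)/16\pi$.

Let $\bar a$ be the mean of the singular values of $A$. Since $\det A\ge0$, there is $R\in SO(3)$ with $\tr(RA)=3\bar a$, and hence $\mu(u)\ge\bar a$. Lemma~\ref{lem:moments} in Appendix~\ref{app:moments} now gives $1-\mu(u)\le8(1-s)$. By \eqref{eq:distmu} we conclude that $\dist(u,\Rat_1)^2\le33\,D(u)$, and for $n=1$ that $\dist(u,\Rat_1)^2\le9\,D(u)$.
\end{proof}

\section{The optimal constant}\label{sec:optimal}

\begin{thm}\label{thm:optimal}
For every $n\ge1$ we have $\eta_n<\frac23$, and the infimum $\eta_n$ is attained. Up to M\"obius transformations, every optimizing sequence has a subsequence that converges strongly in $H^1$ to an optimizer.
\end{thm}

As in \cite{Ko1,Ko2}, the strict inequality keeps optimizing sequences away from the set of minimizers of the energy. In the first two subsections, $f$ denotes the standard line $\frac12(1+\sigma\cdot x)$, placed in the upper left $2\times2$ block.

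\subsection{The spectral gap}
\begin{prop}\label{prop:gap}
If $\deg u_k=1$ and $0<D(u_k)\to0$, then
\[
\liminf_{k\to\infty}\frac{D(u_k)}{\dist(u_k,\Rat_1)^2}\ge\frac23 .
\]
\end{prop}

\begin{proof}
We pass to a subsequence that realizes the lower limit. By Lemma~\ref{lem:mu} each $u_k$ has a nearest line, and by symmetry we may assume that it is $f$. Theorem~\ref{thm:explicit} and Lemma~\ref{lem:basic}(i) give $u_k\to f$ in $H^1$. We apply \eqref{eq:linearization} with $f_k=f$. Since $f$ is a nearest line, the weak limit $w$ satisfies $\int\langle\nabla w,\nabla\zeta\rangle=0$ for all $\zeta\in T_f\Rat_1$.

Write $w=w'+w''$, where $w'$ lies in the $2\times2$ block and $w''$ in the off-diagonal blocks. Then \eqref{eq:Q} becomes
\[
Q_f(w)=\int|\nabla w'|^2-2|w'|^2+\int|\nabla w''|^2-|w''|^2 .
\]
Here $w'$ is a tangent field of $\St\subset\R^3$, and $w''$ consists of $n-1$ sections of the tautological bundle in $\C^2$. Their full gradients are related to their covariant derivatives by
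\[
|\nabla w'|^2=|\nabla^{\rm cov}w'|^2+|w'|^2,\qquad
|\nabla w''|^2=|\nabla^{\rm cov}w''|^2+\tfrac12|w''|^2 .
\]
The connection Laplacian on the homogeneous line bundle of degree $\pm q$ over $\St$ has eigenvalues $j(j+q+1)+q/2$, $j\ge0$ \cite{WY}. The spectrum of the full Dirichlet integral thus begins with $2,6$ for $w'$, where $q=2$, and with $1,4$ for $w''$, where $q=1$. The two lowest eigenspaces form the kernel $T_f\Rat_1$ of $Q_f$, to which $w$ is orthogonal. Hence
\[
Q_f(w)\ge\tfrac23\|\nabla w'\|_{L^2}^2+\tfrac34\|\nabla w''\|_{L^2}^2 .
\]
By \eqref{eq:linearization} it follows that $t_k^{-2}D(u_k)\ge\frac23\|\nabla W_k\|_{L^2}^2+o(1)$. Finally, $\|\nabla W_k\|_{L^2}$ stays away from zero. Otherwise $w$ would be a nonzero constant, contrary to Lemma~\ref{lem:basic}(ii).
\end{proof}

\subsection{A trial map}
\begin{prop}\label{prop:strict}
We have $\eta_n<\frac23$.
\end{prop}

\begin{proof}
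Let $u_\eps:\St\to\St\subset\CP^n$ preserve the azimuth and send the polar angle $\theta$ to $\theta+\eps\sin2\theta$. This is a smooth map of degree one that commutes with the three coordinate reflections. Every conformal vector field on $\St$ averages to zero under the group generated by these reflections. The remaining directions in $T_f\Rat_1$ lie in the off-diagonal blocks. Therefore $\int\langle\nabla(u_\eps-f),\nabla\zeta\rangle=0$ for all $\zeta\in T_f\Rat_1$.

We claim that $f$ is the nearest line for small $\eps$. Any line $g$ that is at least as close to $u_\eps$ satisfies $\|\nabla(g-f)\|_{L^2}\le C\eps$. By Lemma~\ref{lem:basic}(iii), the difference $g-f$ agrees with an element of $T_f\Rat_1$ up to an error $O(\|\nabla(g-f)\|_{L^2}^2)$ in $H^1$. Hence
\[
\|\nabla(u_\eps-g)\|_{L^2}^2\ge\|\nabla(u_\eps-f)\|_{L^2}^2+(1-C\eps)\|\nabla(g-f)\|_{L^2}^2 ,
\]
which proves the claim. The computation in Appendix~\ref{app:trial} now gives
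\begin{equation}\label{eq:trial}
\frac{D(u_\eps)}{\dist(u_\eps,\Rat_1)^2}=\frac23-\frac4{63}\,\eps+O(\eps^2),
\end{equation}
and it suffices to take $\eps>0$ small.
\end{proof}

\subsection{Gluing bubbles of opposite orientation}
Brezis and Coron \cite{BC} showed that a bubble can be attached to a nonconstant map for less than its full energy. We need a version of their construction for two arbitrary $H^1$ maps which also keeps track of $\mu$.

\begin{lemma}\label{lem:gluing}
Let $v,w\in H^1(\St;\CP^n)$ with $\deg v>0>\deg w$. There are $c,C>0$ and maps $u_\eps$ of degree $\deg v+\deg w$ such that, along a sequence $\eps\to0$,
\[
E(u_\eps)\le E(v)+E(w)-c\,\eps^2,\qquad
\mu(u_\eps)\le\max\{\mu(v),\mu(w)\}+C\eps^3 .
\]
\end{lemma}

\begin{proof}
At almost every point, the rescaled difference quotients of an $H^1$ map converge to its differential in $H^1_{\rm loc}$. We choose such a point for each of the two maps and move it to the origin of a stereographic coordinate. After a unitary transformation of $w$ we have $v(0)=w(0)=P$ and
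\[
\frac{v(\eps z)-P}{\eps}\to az+b\bar z,\qquad
\frac{w(\eps z)-P}{\eps}\to a'z+b'\bar z .
\]
Here $a,b,a',b'$ belong to $T_P\CP^n\cong\C^n$, whose Hermitian product we denote by $(\cdot,\cdot)$. In view of the signs of the degrees, the points can be chosen so that $a\ne0$ and $b'\ne0$. The stabilizer of $P$ acts on $T_P\CP^n$ as $U(n)$, so we can arrange that $(a,b')\ne0$. A phase $e^{i\alpha}$ in the target and a rotation $e^{i\gamma}$ in the domain of $w$ multiply $a'$ and $b'$ by the independent factors $e^{i(\alpha+\gamma)}$ and $e^{i(\alpha-\gamma)}$. We may therefore assume that
\[
K:=\operatorname{Re}\big((a,b')+(b,a')\big)>0 .
\]
None of these operations changes energies, degrees or the values of $\mu$.

Let $S=|a|^2+|b|^2+|a'|^2+|b'|^2$. By Fubini's theorem there is $R>1$ with $S/R^2<2K$ such that, along a sequence $\eps\to0$, both difference quotients also converge in $H^1$ of the circle $|z|=R$. Put $\iota_\eps(z)=\eps^2/z$ and
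\[
u_\eps=v\quad\text{on }\{|z|\ge R\eps\},\qquad
u_\eps=w\circ\iota_\eps\quad\text{on }\{|z|\le\eps/R\}.
\]
On the annulus in between, let $u_\eps$ be the projection to $\CP^n$ of the harmonic extension of the boundary values. This extension stays within $O(\eps)$ of $P$, so the projection increases its energy by a factor of at most $1+O(\eps)$. The pieces removed and inserted have energy $O(\eps^2)$, and hence $\deg u_\eps=\deg v+\deg w$.

The annulus is conformal to a cylinder of length $L=2\log R$. Up to errors $o(\eps)$ in $H^1$, the boundary values are $P+R\eps(ae^{i\theta}+be^{-i\theta})$ and $P+R\eps(b'e^{i\theta}+a'e^{-i\theta})$. The harmonic extension thus has energy
\[
2\pi R^2\eps^2\Big(S\coth L-\frac{2K}{\sinh L}\Big)+o(\eps^2),
\]
whereas the two discs that were removed carry $2\pi R^2\eps^2S+o(\eps^2)$. Consequently
\[
E(u_\eps)-E(v)-E(w)\le\frac{2\pi R^2}{\sinh L}\Big(\frac S{R^2}-2K\Big)\eps^2+o(\eps^2),
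\]
which is the first inequality.

For the second, note that $\int_{|y|<r}\big(|v-P|+|w-P|\big)\,dy\le Cr^3$ for all $r>0$. Summing over dyadic annuli gives
\[
\int_{|z|<\eps/R}|w\circ\iota_\eps-P|\,dz=\eps^4\int_{|y|>R\eps}\frac{|w(y)-P|}{|y|^4}\,dy\le C\eps^3 .
\]
Together with the symmetric estimate, this shows that
\begin{equation}\label{eq:L1}
\|u_\eps-v\|_{L^1(\St)}+\|u_\eps\circ\iota_\eps-w\|_{L^1(\St)}\le C\eps^3 .
\end{equation}
Let $f_\eps$ be a line at which $\mu(u_\eps)$ is attained. If a subsequence of $f_\eps$ converges in $\Rat_1$, then $\Delta f_\eps$ is bounded along it. Integration by parts and \eqref{eq:L1} give $\mu(u_\eps)\le\mu(v)+C\eps^3$. If a subsequence of $f_\eps\circ\iota_\eps$ converges, we likewise get $\mu(u_\eps)\le\mu(w)+C\eps^3$. In the remaining case, the gradients of $f_\eps$ and of $f_\eps\circ\iota_\eps$ tend weakly to zero. Since $\nabla u_\eps-\nabla v-\nabla(w\circ\iota_\eps)\to0$ in $L^2$, we then have $\mu(u_\eps)\to0$, while $\mu(v)>0$ by Lemma~\ref{lem:mu}.
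\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
The strict inequality is Proposition~\ref{prop:strict}. Let $\kappa$ be the largest constant such that
\begin{equation}\label{eq:kappa}
D(u)\ge\kappa\big(1-\mu(u)\big)\qquad\text{whenever }\deg u=1 .
\end{equation}
By \eqref{eq:distmu} we have $\eta_n=\kappa/(\kappa+16\pi)$, and the two problems have the same optimizing sequences. Theorem~\ref{thm:explicit} and Proposition~\ref{prop:strict} give $0<\kappa<32\pi$.

Let $(u_k)$ be an optimizing sequence. Since $0\le\mu\le1$, along a subsequence
\[
\mu(u_k)\to\mu_*,\qquad D(u_k)\to D_*=\kappa(1-\mu_*)<32\pi .
\]
Propositions~\ref{prop:gap} and~\ref{prop:strict} imply $D_*>0$. Let $v_j$ be the maps provided by Proposition~\ref{prop:bubbles}, with degrees $d_j\ne0$. By invariance and lower semicontinuity, $\mu(v_j)\le\mu_*$. Moreover,
\[
\sum_jd_j=1,\qquad 8\pi\sum_j|d_j|\le\sum_jE(v_j)\le8\pi+D_*<40\pi .
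\]
The integer $\sum_j|d_j|$ is odd, so it is at most three. Hence either some $d_j$ equals one, or there are exactly two maps, of degrees $2$ and $-1$.

In the second case, Lemma~\ref{lem:gluing} yields maps $u_\eps$ of degree one with
\[
D(u_\eps)-\kappa\big(1-\mu(u_\eps)\big)\le D_*-c\,\eps^2-\kappa(1-\mu_*)+C\eps^3<0
\]
for small $\eps$. This contradicts \eqref{eq:kappa}. So some $v=v_j$ has degree one, and
\[
\kappa\big(1-\mu(v)\big)\le D(v)\le D_*=\kappa(1-\mu_*)\le\kappa\big(1-\mu(v)\big).
\]
Equality holds throughout. Since $D(v)=D_*>0$, the map $v$ is an optimizer. Finally $E(u_k)\to E(v)$, so the weak convergence $u_k\circ\phi_k^j\rightharpoonup v$ is strong.
\end{proof}

\appendix
\section{First moments of maps into the ball}\label{app:moments}
\begin{lemma}\label{lem:moments}
Let $v:\St\to\R^3$ be measurable with $|v|\le1$, and let $a_1,a_2,a_3$ be the singular values of $A=3\fint v\otimes x$. Then $\bar a=\frac13\sum a_i$ and $s=\frac13\sum a_i^2$ satisfy
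\[
1-\bar a\le8(1-s).
\]
\end{lemma}

\begin{proof}
We have $s=\fint v\cdot Ax\le\fint|Ax|\le\sqrt s$, so $s\le1$. If $\sqrt s<\frac78$, the right-hand side of the claim exceeds $1$ and there is nothing to prove.

Otherwise set $b_i=a_i^2/s-1\ge-1$ and $B=\frac13\sum b_i^2$. Since $\sum b_i=0$, we have $\sum b_i^2\le6$ and
\[
\sum b_i^3\le6^{-1/2}\Big(\sum b_i^2\Big)^{3/2}\le3B .
\]
In principal axes, $|Ax|^2=s(1+p)$ with $p=\sum b_ix_i^2$, and
\[
\fint p=0,\qquad\fint p^2=\frac25B,\qquad\fint p^3=\frac8{105}\sum b_i^3\le\frac8{35}B .
\]
For $t\ge-1$ we have the elementary bounds
\[
1+\frac t2-\frac{t^2}2\ \le\ \sqrt{1+t}\ \le\ 1+\frac t2-\frac{t^2}8+\frac{t^3}{16}.
\]
The upper bound gives $\sqrt s\le\fint\sqrt{1+p}\le1-B/28$. The lower bound gives $\bar a\ge\sqrt s\,(1-B/2)\ge\sqrt s-B/2$. Therefore
\[
1-\bar a\le15(1-\sqrt s)=\frac{15}{1+\sqrt s}\,(1-s)\le8(1-s).\qedhere
\]
\end{proof}

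\section{Energy of the trial map}\label{app:trial}
Let $h=\eps\sin2\theta$ and $\Theta=\theta+h$. For the map $u_\eps$ of Proposition~\ref{prop:strict},
\[
\frac{D(u_\eps)}{4\pi}=\fint\Big(\Theta'-\frac{\sin\Theta}{\sin\theta}\Big)^2 .
\]
Uniformly in $\theta$ we have
\begin{align*}
\Theta'-\frac{\sin\Theta}{\sin\theta}&=h'-\cot\theta\,\sin h+1-\cos h\\
&=-2\eps\sin^2\theta+2\eps^2\sin^2\theta\cos^2\theta+O(\eps^3).
\end{align*}
The averages of $\sin^4\theta$, $\sin^4\theta\cos^2\theta$ and $\sin^2\theta\cos^2\theta$ over $\St$ are $\frac8{15}$, $\frac8{105}$ and $\frac2{15}$. Since the standard line is the nearest one, we find
\[
\frac{D(u_\eps)}{4\pi}=\frac{32}{15}\eps^2-\frac{64}{105}\eps^3+O(\eps^4),\qquad
1-\mu(u_\eps)=\fint(1-\cos h)=\frac4{15}\eps^2+O(\eps^4).
\]
Inserting these expansions into \eqref{eq:distmu} gives \eqref{eq:trial}.

\end{document}
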